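\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Corner contributions from powers of the Laplacian]{Corner contributions to the heat coefficients of geodesic polygons from powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schueth's formulas for the contribution of an interior angle $\pi/k$ to the Dirichlet heat trace of a geodesic polygon, up to the order~$t^2$. For an isometric rotation of a surface, we show that the coefficient at $t^\ell$ of the equivariant heat trace can be read off from the operator $\Delta^\ell$, written in an isothermal coordinate. The coefficient at~$t^2$ is then a sum of four terms. No explicit expansion of the distance function and no value of a local heat coefficient is needed. At the corner we assume only that the reflections in the two adjacent sides are local isometries.
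\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is about the terms which a corner adds to the small-time expansion of a heat trace. Let $P$ be a compact geodesic polygon in a Riemannian surface $(M,g)$ with Gauss curvature~$K$, and let $\Delta_g=-\operatorname{div}_g\circ\operatorname{grad}_g$, with Dirichlet conditions on~$\partial P$. Besides integrals over $P$ and over its sides, the expansion of $\operatorname{tr}e^{-t\Delta_g}$ for $t\searrow0$ contains a contribution from each corner.

In the euclidean plane, an interior angle $\gamma$ contributes the constant $(\pi^2-\gamma^2)/(24\gamma\pi)$; see Kac~\cite{Ka}, McKean and Singer~\cite{MS}, and van den Berg and Srisatkunarajah~\cite{vdBS}. In the presence of curvature the contribution is a power series in~$t$. Watson~\cite{Wa} determined this series on the round sphere, and U\c car~\cite{Uc} did so for every constant curvature. U\c car also related corners of angle $\pi/k$ to orbifold cone points of order~$k$. The contributions of cone points had been described by Dryden, Gordon, Greenwald and Webb~\cite{DGGW}, on the basis of Donnelly's expansion~\cite{Do}
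$$\int H(t,q,\Phi(q))\,dq\sim\sum_{\ell=0}^\infty b_\ell(\Phi)t^\ell .$$
Here $H$ is the heat kernel, and the integral is taken near an isolated fixed point of an isometry~$\Phi$. Donnelly computed $b_0$ and~$b_1$.

Schueth~\cite{Sc1} treated nonconstant curvature. Assuming a dihedral symmetry of order $4k$ near a corner $p$ of angle $\gamma=\pi/k$, she proved that the corner contributes half as much as the associated cone point, and she found the coefficients up to~$t^2$. The coefficient at $t^2$ involves both $K(p)^2$ and $\Delta_gK(p)$. Most of the work in~\cite{Sc1} goes into $b_2(\Phi)$. It requires the expansion of the squared distance to order six, off-diagonal expansions of the first two Minakshisundaram--Pleijel coefficients, Berger's formula for the third, and the inversion and integration of the resulting series. In~\cite{Sc2} she notes, without proof, that under full rotational symmetry the cone point formulas could also be obtained from the singular asymptotics of Br\"uning and Seeley. We know of no other proof in the literature.

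We reprove her result as {\bf Main Theorem~\ref{main}}, under a slightly weaker symmetry assumption and without any of those expansions. Our strategy is as follows. In a suitable isothermal coordinate, $\Phi$ is the map $z\mapsto\zeta z$. Replace it by the rotation about a variable centre~$c$, which in general is no longer an isometry. Averaging over $c$ turns the integral of the heat kernel into solutions of the heat equation with \emph{smooth} initial data, and these are expanded by the exponential series. In this way $b_\ell(\Phi)$ is expressed through the coefficients of the differential operator $\Delta_g^\ell$ ({\bf Theorem~\ref{thm:all}}). For $\ell=2$ it only remains to apply the product rule.

The expression in Theorem~\ref{thm:all} is the local term of the flat trace of $\Phi^*(-\Delta_g)^\ell/\ell!$ in the sense of Atiyah and Bott~\cite{AB}. The idea of computing at a nondegenerate fixed point with the distribution kernel of a differential operator comes from their work, and Kotake~\cite{Ko} treated their fixed point theorem by the heat equation. We give a direct proof of the identity we need. For the ordinary heat invariants of surfaces, explicit formulas in isothermal coordinates were obtained by Polterovich~\cite{Po} with a commutator method. Our passage from rotations to cone points and corners is essentially that of \cite{DGGW}, \cite{Uc} and~\cite{Sc1}.

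Section~\ref{sec:prelim} lists the standard facts that we use and fixes the coordinate. In Section~\ref{sec:rot} we prove Theorem~\ref{thm:all} and evaluate $b_0$, $b_1$, $b_2$. Section~\ref{sec:cone} treats cone points, and Section~\ref{sec:corner} contains the Main Theorem.

\section{Preliminaries}
\label{sec:prelim}

\noindent
Throughout, $(M,g)$ is a smooth Riemannian surface and $dq$ is its area element. The euclidean area element of $\mathbb C$ is~$dA$, and $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$.

\begin{notrems}
\label{facts}
Let $X\subset M$ be a relatively compact domain with piecewise smooth boundary, and let $H_X$ be its Dirichlet heat kernel. All asymptotic statements refer to $t\searrow0$.

(i) \emph{Locality} (\cite{Ka}, \cite{Hs}, \cite{Uc}). We have $H_X(t,x,y)=O(t^\infty)$ uniformly where $\dist(x,y)$ is bounded away from zero. If two such domains $X,X'$ agree inside an open set~$O$, then $H_X-H_{X'}=O(t^\infty)$ uniformly for $x,y\in X$ lying in a compact subset of~$O$.

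(ii) \emph{Interior expansion} (\cite{MP}, or \cite[Theorem~2.30]{BGV}, together with~(i)). Each point of $X$ has a neighborhood $O$ such that $\dist^2$ is smooth on $O\times O$ and, for every~$N$,
\begin{equation}
\label{eq:MP}
H_X(t,x,y)=\frac1{4\pi t}\,e^{-\dist^2(x,y)/4t}\sum_{j=0}^N u_j(x,y)t^j+O(t^N)
\end{equation}
uniformly on $O\times O$. The functions $u_j$ are smooth and do not depend on~$X$. We will not need their values.

(iii) \emph{Smooth boundary} (\cite{BG}, together with~(i)). If $f$ is smooth and vanishes near the corners of~$X$, then
\begin{equation}
\label{eq:smooth}
\int_X f(q)H_X(t,q,q)\,dq\sim\frac1{4\pi t}\sum_{j=0}^\infty t^j\int_X f(q)u_j(q,q)\,dq
+\sum_{n=0}^\infty t^{(n-1)/2}\int_{\partial X}e_n(f).
\end{equation}
Here $e_n(f)$ is a linear combination of inward normal derivatives of $f$ whose coefficients are local isometry invariants. We call the two sums the \emph{area terms} and the \emph{boundary terms}. They serve only to separate off the contribution of a corner.

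(iv) \emph{Smooth initial data.} For $f\in C_c^\infty(X)$, the $N$-th time derivative of $e^{-t\Delta_g}f$ is $e^{-t\Delta_g}(-\Delta_g)^Nf$. So Taylor's formula and the maximum principle give
\begin{equation}
\label{eq:taylor}
\Bigl\|e^{-t\Delta_g}f-\sum_{\ell<N}\frac{t^\ell}{\ell!}(-\Delta_g)^\ell f\Bigr\|_\infty\le\frac{t^N}{N!}\,\|\Delta_g^Nf\|_\infty .
\end{equation}
\end{notrems}

\begin{notation}
\label{not:rot}
Let $p\in M$, let $B$ be a geodesic disc about $p$ on which normal coordinates are defined, and let $V$ be a smaller concentric disc. Orient~$B$, and put $H:=H_V$. Let $\Phi$ be an isometry of $B$ which fixes $p$ and whose differential at $p$ is the rotation by $\varphi\in(0,2\pi)$. Put
$$\zeta:=e^{i\varphi},\qquad\lambda:=1-\zeta,\qquad C:=|\lambda|=2\sin(\varphi/2).$$
Note that $\lambda\bar\lambda=\lambda+\bar\lambda=C^2$.
\end{notation}

\begin{lemma}
\label{lem:coord}
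There is a complex coordinate $z$ centred at $p$ in which
$$\Phi(z)=\zeta z,\qquad g=|dz|^2/h,\qquad h=1+\alpha z\bar z+O(|z|^3).$$
If $\beta$ is the Taylor coefficient of $h$ at $z^2\bar z^2$, then
\begin{equation}
\label{eq:K}
K(p)=2\alpha,\qquad\Delta_gK(p)=8\alpha^2-32\beta .
\end{equation}
\end{lemma}

\begin{proof}
A small geodesic disc about $p$ is $\Phi$-invariant and lies in an oriented isothermal chart. Map it conformally onto a round disc, sending $p$ to the centre~$0$, and rescale so that $h(0)=1$. By the Schwarz lemma, $\Phi(z)=\zeta z$. Hence $h(\zeta z)=h(z)$. This excludes linear terms from~$h$, and it excludes terms $\kappa z^2+\bar\kappa\bar z^2$ unless $\zeta=-1$. If $\zeta=-1$, pass to the coordinate $z-\kappa z^3/3$. This preserves the form of $\Phi$ and multiplies $h$ by $|1-\kappa z^2|^2$, which removes those terms.

In an isothermal coordinate we have
$$-\Delta_g=4h\,\partial\bar\partial,\qquad K=2h\,\partial\bar\partial\log h=2h_{z\bar z}-2h_zh_{\bar z}/h .$$
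Thus $K(0)=2\alpha$, and the coefficient of $K$ at $z\bar z$ is $8\beta-2\alpha^2$. This gives~\eqref{eq:K}.
\end{proof}

\section{Donnelly's coefficients from powers of the Laplacian}
\label{sec:rot}

\begin{notrems}
\label{not:I}
In the situation of~\ref{not:rot}, let
$$I_\Phi(t):=\int_V\chi(q)H(t,q,\Phi(q))\,dq,$$
where $\chi$ is bounded and measurable, has compact support in~$V$, and equals $1$ near~$p$. Since $p$ is the only fixed point of~$\Phi$, a different choice of $\chi$ changes $I_\Phi(t)$ only by $O(t^\infty)$, by~\ref{facts}(i). In the coordinate of Lemma~\ref{lem:coord}, define smooth functions $f_{\ell mn}$ by
$$(-\Delta_g)^\ell=(4h\,\partial\bar\partial)^\ell=\sum_{m,n=0}^\ell f_{\ell mn}\,\partial^m\bar\partial^n .$$
\end{notrems}

\begin{theorem}
\label{thm:all}
There is an asymptotic expansion $I_\Phi(t)\sim\sum_{\ell\ge0}b_\ell(\Phi)t^\ell$, and
\begin{equation}
\label{eq:all}
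b_\ell(\Phi)=\frac1{\ell!}\sum_{m,n=0}^\ell\frac{(-1)^{m+n}}{\lambda^{m+1}\bar\lambda^{n+1}}\,\bigl(\partial^m\bar\partial^nf_{\ell mn}\bigr)(0).
\end{equation}
\end{theorem}

\begin{proof}
We identify points with their coordinates. Choose $r>0$ so that the disc $\{|z|\le2r\}$ lies in the chart and in a neighborhood $O\subset V$ as in~\ref{facts}(ii). Take $\chi\in C_c^\infty(\{|z|<r\})$ with $\chi=1$ on $D:=\{|z|<r/2\}$. For $c\in D$ let
$$R_cz:=c+\zeta(z-c)=\zeta z+\lambda c,\qquad
J(t,c):=\int\chi(z)\,\frac{H(t,z,R_cz)}{h(R_cz)}\,dA(z).$$
Here $|R_cz|<2r$ on the support of~$\chi$. Since $dq=dA/h$ and $h(\zeta z)=h(z)$, we have $J(t,0)=I_\Phi(t)$.

\smallskip
\emph{Step 1. There are continuous functions $B_\ell$ on $D$ such that, for every~$N$,}
\begin{equation}
\label{eq:J}
J(t,c)=\sum_{\ell<N}B_\ell(c)t^\ell+O(t^N)\quad\text{\emph{uniformly in} }c\in D.
\end{equation}
This is Laplace's method with a parameter. Insert~\eqref{eq:MP}, and put $t=s^2$ and $z=c+sw$. Up to a uniform $O(t^N)$, the function $4\pi J(t,c)$ equals
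\begin{equation}
\label{eq:laplace}
\sum_{j=0}^Ns^{2j}\int_{\mathbb C}e^{-F(c,sw)/4s^2}A_j(c,sw)\,dA(w),
\end{equation}
where
$$F(c,v):=\dist^2(c+v,c+\zeta v),\qquad A_j(c,v):=\chi(c+v)\,\frac{u_j(c+v,c+\zeta v)}{h(c+\zeta v)},$$
and the integrand is zero for $|c+sw|\ge r$. For $|c+v|\le r$, the function $F$ is smooth and vanishes to second order at $v=0$. As $\zeta\ne1$, it satisfies $F\ge\mu|v|^2$ with a constant $\mu>0$. Hence
$$\frac{F(c,sw)}{s^2}=\int_0^1(1-\theta)\,(d_v^2F)_{(c,\theta sw)}(w,w)\,d\theta$$
is smooth across $s=0$ and is at least $\mu|w|^2$, and each of its $s$-derivatives is bounded by a polynomial in~$|w|$. So each $s$-derivative of the integrands in~\eqref{eq:laplace} is bounded by a polynomial in $|w|$ times $e^{-\mu|w|^2/4}$, uniformly in $s\in\mathbb R$ and $c\in D$. The integrals are therefore smooth in~$s$, with $s$-derivatives that are bounded and continuous in $(s,c)$. They are even in~$s$, as the substitution $w\mapsto-w$ shows. Taylor's formula at $s=0$ gives~\eqref{eq:J}.

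\smallskip
\emph{Step 2. Identification of $B_\ell$.}
Let $\psi\in C_c^\infty(D)$, and for $|z|<r$ put $\psi_z(y):=\psi\bigl((y-\zeta z)/\lambda\bigr)$. These functions are supported in $\{|y|\le2r\}$, and each of their derivatives is bounded uniformly in~$z$. Substituting $y=\zeta z+\lambda c$ for~$c$, we get
\begin{align*}
\int_DJ(t,c)\psi(c)\,dA(c)&=\frac1{\lambda\bar\lambda}\int\chi(z)\int H(t,z,y)\psi_z(y)\,\frac{dA(y)}{h(y)}\,dA(z)\\
&=\frac1{\lambda\bar\lambda}\int\chi(z)\,\bigl(e^{-t\Delta_g}\psi_z\bigr)(z)\,dA(z).
\end{align*}
Expand the left side by~\eqref{eq:J} and the right side by~\eqref{eq:taylor}. Since $(z-\zeta z)/\lambda=z$, we have
$$(\partial^m\bar\partial^n\psi_z)(z)=\lambda^{-m}\bar\lambda^{-n}(\partial^m\bar\partial^n\psi)(z).$$
Moreover, $\chi=1$ on~$D$. Comparing the coefficients at $t^\ell$ thus yields
$$\int_DB_\ell\,\psi\,dA=\frac1{\ell!}\sum_{m,n}\frac1{\lambda^{m+1}\bar\lambda^{n+1}}\int_Df_{\ell mn}\,\partial^m\bar\partial^n\psi\,dA .$$
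Now integrate by parts. As $\psi$ is arbitrary and $B_\ell$ is continuous,
$$B_\ell=\frac1{\ell!}\sum_{m,n}\frac{(-1)^{m+n}}{\lambda^{m+1}\bar\lambda^{n+1}}\,\partial^m\bar\partial^nf_{\ell mn}$$
everywhere on~$D$. Setting $c=0$ proves the theorem.
\end{proof}

\begin{corollary}
\label{cor:b}
In the situation of~\ref{not:rot},
$$b_0(\Phi)=\frac1{C^2},\qquad b_1(\Phi)=\frac{2K(p)}{C^4},\qquad
b_2(\Phi)=\frac{12K(p)^2-2\Delta_gK(p)}{C^6}-\frac{2K(p)^2}{C^4}.$$
\end{corollary}

\begin{proof}
For $\ell=0$ and $\ell=1$, the sum in~\eqref{eq:all} has a single term, namely $1/C^2$ and $4h_{z\bar z}(0)/C^4=4\alpha/C^4$, respectively. For $\ell=2$, the product rule gives
$$\tfrac1{16}\Delta_g^2=h^2\,\partial^2\bar\partial^2+\tfrac12(h^2)_z\,\partial\bar\partial^2+\tfrac12(h^2)_{\bar z}\,\partial^2\bar\partial+hh_{z\bar z}\,\partial\bar\partial .$$
By the form of $h$ in Lemma~\ref{lem:coord},
$$\partial^2\bar\partial^2(h^2)(0)=4(\alpha^2+2\beta),\qquad\partial\bar\partial(hh_{z\bar z})(0)=\alpha^2+4\beta .$$
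Insert this into~\eqref{eq:all} and use $1/\lambda+1/\bar\lambda=1$:
\begin{align*}
b_2(\Phi)&=8\Bigl[\frac{4(\alpha^2+2\beta)}{C^6}-\frac{2(\alpha^2+2\beta)}{C^4}\Bigl(\frac1{\bar\lambda}+\frac1\lambda\Bigr)+\frac{\alpha^2+4\beta}{C^4}\Bigr]\\
&=\frac{32\alpha^2+64\beta}{C^6}-\frac{8\alpha^2}{C^4}.
\end{align*}
By~\eqref{eq:K}, the two numerators are $12K(p)^2-2\Delta_gK(p)$ and $2K(p)^2$.
\end{proof}

\section{Cone points of orbisurfaces}
\label{sec:cone}

\noindent
Let $\bar p$ be a cone point of order $k\ge2$ in a closed Riemannian orbisurface. It has a neighborhood isometric to $B/\langle\Phi\rangle$, with $B$, $p$, $\Phi$ as in~\ref{not:rot} and $\varphi=2\pi/k$. According to \cite[Theorem~4.8]{DGGW}, the contribution of $\bar p$ to the heat trace is $\sum_{\ell\ge0}a_\ell^{(\{\bar p\})}t^\ell$ with
\begin{equation}
\label{eq:cone}
a_\ell^{(\{\bar p\})}=\frac1k\sum_{j=1}^{k-1}b_\ell(\Phi^j).
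\end{equation}
The first two of the following formulas are from~\cite{DGGW}, and the third is from~\cite{Sc1}.

\begin{theorem}
\label{thm:cone}
With $T_n:=(k^n-1)/k$, we have
\begin{gather*}
a_0^{(\{\bar p\})}=\frac{T_2}{12},\qquad a_1^{(\{\bar p\})}=\Bigl(\frac{T_4}{360}+\frac{T_2}{36}\Bigr)K(p),\\
a_2^{(\{\bar p\})}=\Bigl(\frac{T_6}{2520}+\frac{T_4}{720}+\frac{T_2}{180}\Bigr)K(p)^2-\Bigl(\frac{T_6}{15120}+\frac{T_4}{1440}+\frac{T_2}{180}\Bigr)\Delta_gK(p).
\end{gather*}
\end{theorem}

\begin{proof}
Let $S_n:=\frac1k\sum_{j=1}^{k-1}\sin^{-2n}(j\pi/k)$. For $\Phi^j$ we have $C=2\sin(j\pi/k)$. So by Corollary~\ref{cor:b} and~\eqref{eq:cone}, the three coefficients are
\begin{equation}
\label{eq:S}
\tfrac14S_1,\qquad\tfrac18S_2K(p),\qquad\tfrac1{32}\bigl((6S_3-4S_2)K(p)^2-S_3\Delta_gK(p)\bigr).
\end{equation}
The sums $S_n$ are classical, and we recall how to evaluate them. The function $f(x):=\sin^{-2}x=\sum_{n\in\mathbb Z}(x+n\pi)^{-2}$ satisfies
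$$\frac1k\sum_{j=1}^{k-1}f\Bigl(x+\frac{j\pi}k\Bigr)=\frac{k^2f(kx)-f(x)}k=\frac{T_2}3+\frac{T_4}{15}x^2+\frac{2T_6}{189}x^4+O(x^6).$$
Take the derivatives of orders $0$, $2$, $4$ at $x=0$, using $f''=6f^2-4f$ and $f''''=120f^3-120f^2+16f$. This gives, successively,
$$S_1=\frac{T_2}3,\qquad S_2=\frac{T_4}{45}+\frac{2T_2}9,\qquad S_3=\frac{2T_6}{945}+\frac{T_4}{45}+\frac{8T_2}{45}.$$
Inserting these values into~\eqref{eq:S} finishes the proof.
\end{proof}

\section{Corners of geodesic polygons}
\label{sec:corner}

\begin{notation}
\label{not:corner}
Let $P\subset M$ be a compact geodesic polygon, and let $p$ be a corner with interior angle $\gamma=\pi/k$, where $k\ge2$ is an integer. Choose discs $V\subset B$ about $p$ as in~\ref{not:rot}, so small that $B\cap P$ is a circular sector in normal coordinates. Let $W:=V\cap P$, and let $E_0,E_1$ be the two radii bounding~$W$. Let $\sigma_0,\sigma_1:B\to B$ be the maps which, in normal coordinates, are the reflections in the lines through $E_0$ and~$E_1$. We assume:
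\begin{equation}
\label{eq:sym}
\sigma_0\text{ and }\sigma_1\text{ are isometries of }(B,g).
\end{equation}
They generate a dihedral group $\Gamma$ with fundamental domain $W$ in~$V$. It consists of $k$ reflections and the $k$ powers of the rotation $\Phi:=\sigma_1\sigma_0$ by the angle $2\pi/k$.

Let $\chi\in C_c^\infty(V)$ be a radial function which equals $1$ near~$p$, and put
$$Z_\chi(t):=\int_P\chi(q)H_P(t,q,q)\,dq .$$
The \emph{contribution of the corner} $p$ is what remains of the expansion of $Z_\chi$ after subtracting the area terms and the boundary terms of~\eqref{eq:smooth}, formed with $f=\chi$ over $W$ and over $E_0\cup E_1$. By~\ref{facts}(iii), it does not depend on~$\chi$.
\end{notation}

\begin{remark}
In~\cite{Sc1} it is assumed that $\sigma_0$ and the rotation $\delta$ by the angle~$\gamma$ are isometries. This implies~\eqref{eq:sym}, because $\sigma_1=\delta\sigma_0\delta^{-1}$. Under that assumption, the reflections in $\Gamma$ are all conjugate by isometries. Their terms in~\eqref{eq:images} below then add up to $-\frac12I_{\sigma_0}$, the half-disc term that is set aside in~\cite{Sc1} as belonging to the sides. So our notion of corner contribution is the one used there.
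\end{remark}

\begin{maintheorem}
\label{main}
In the situation of~\ref{not:corner}, the corner $p$ contributes a series $\sum_{\ell\ge0}c_\ell(\gamma)t^\ell$ to the expansion of the Dirichlet heat trace of~$P$. For every $\ell\ge0$,
$$c_\ell(\gamma)=\tfrac12\,a_\ell^{(\{\bar p\})},$$
where $\bar p$ is an orbisurface cone point of order $k$ with a neighborhood isometric to $B/\langle\Phi\rangle$. In particular,
\begin{align*}
c_0(\gamma)={}&\frac{\pi^2-\gamma^2}{24\gamma\pi},\\
c_1(\gamma)={}&\Bigl(\frac{\pi^4-\gamma^4}{720\gamma^3\pi}+\frac{\pi^2-\gamma^2}{72\gamma\pi}\Bigr)K(p),\\
c_2(\gamma)={}&\Bigl(\frac{\pi^6-\gamma^6}{5040\gamma^5\pi}+\frac{\pi^4-\gamma^4}{1440\gamma^3\pi}+\frac{\pi^2-\gamma^2}{360\gamma\pi}\Bigr)K(p)^2\\
&-\Bigl(\frac{\pi^6-\gamma^6}{30240\gamma^5\pi}+\frac{\pi^4-\gamma^4}{2880\gamma^3\pi}+\frac{\pi^2-\gamma^2}{360\gamma\pi}\Bigr)\Delta_gK(p).
\end{align*}
\end{maintheorem}

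\begin{proof}
By~\ref{facts}(i), replacing $H_P$ by $H_W$ changes $Z_\chi(t)$ by $O(t^\infty)$. Let $\sgn\tau$ be $1$ for the rotations and $-1$ for the reflections $\tau\in\Gamma$. The method of images gives
$$H_W(t,x,y)=\sum_{\tau\in\Gamma}\sgn(\tau)\,H(t,x,\tau y).$$
Indeed, the right side solves the heat equation, vanishes on~$\partial W$, and has the correct initial value in~$W$. Its restriction to $x=y$ is a $\Gamma$-invariant function on~$V$, since $H(t,\eta q,\tau\eta q)=H(t,q,\eta^{-1}\tau\eta q)$ for $\eta\in\Gamma$. Therefore
\begin{equation}
\label{eq:images}
Z_\chi(t)=\frac1{2k}\sum_{\tau\in\Gamma}\sgn(\tau)\,I_\tau(t)+O(t^\infty),\qquad I_\tau(t):=\int_V\chi(q)H(t,q,\tau q)\,dq .
\end{equation}

The identity contributes $\int_W\chi(q)H(t,q,q)\,dq$ to~\eqref{eq:images}. By~\eqref{eq:MP}, this yields exactly the area terms.

Next let $\sigma\in\Gamma$ be a reflection, with mirror $L_\sigma\subset V$. Either half-disc bounded by $L_\sigma$ has the Dirichlet heat kernel $H(t,x,y)-H(t,x,\sigma y)$. Applying~\eqref{eq:smooth} to it, we obtain
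$$-\tfrac12I_\sigma(t)\sim\sum_{n=0}^\infty t^{(n-1)/2}\int_{L_\sigma}e_n(\chi).$$
Since $\Gamma$ preserves $g$ and~$\chi$, the density $e_n(\chi)$ on the mirrors is $\Gamma$-invariant and is the same from both sides. The $k$ mirrors are made up of $k$ images of $E_0$ and $k$ images of~$E_1$ under~$\Gamma$. Hence $-\frac1{2k}\sum_\sigma I_\sigma$ yields exactly the boundary terms over $E_0\cup E_1$.

What remains is $\frac1{2k}\sum_{j=1}^{k-1}I_{\Phi^j}(t)$. By Theorem~\ref{thm:all} and~\eqref{eq:cone}, its expansion is $\frac12\sum_\ell a_\ell^{(\{\bar p\})}t^\ell$. The explicit formulas follow from Theorem~\ref{thm:cone}, because $T_n=(\pi^n-\gamma^n)/(\gamma^{n-1}\pi)$ for $\gamma=\pi/k$.
\end{proof}

\begin{remark}
(i) In the arXiv version of~\cite{Sc1}, the first denominator in $c_1(\gamma)$ is printed as $720\gamma^2\pi$. This is a misprint: the formula for $a_1^{(\{\bar p\})}$ given there also leads to $720\gamma^3\pi$.

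(ii) Formulas \eqref{eq:all} and~\eqref{eq:cone} express every $c_\ell(\pi/k)$ as a finite sum in the Taylor coefficients of~$h$.

(iii) Assumption~\eqref{eq:sym} is strictly weaker than that of~\cite{Sc1}. For example, it holds at the right angle between the positive axes for $g=(dx^2+dy^2)/(1+x^4)$. Here $K=6x^2+O(x^4)$, so the Hessian of $K$ at the corner is not a multiple of~$g$.

(iv) The method of images requires $\gamma=\pi/k$. We make no claim about the conjecture in~\cite{Sc1} on arbitrary angles.
\end{remark}

\begin{thebibliography}{DGGW}

\bibitem[AB]{AB} M.~F. Atiyah, R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes:~I}, Ann. of Math. (2) 86 (1967), 374--407.

\bibitem[BS]{vdBS} M.~van den Berg, S.~Srisatkunarajah, \emph{Heat equation for a region in $\mathbb R^2$ with a polygonal boundary}, J. London Math. Soc. (2) 37 (1988), 119--127.

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

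\bibitem[BG]{BG} T.~P. Branson, P.~B. Gilkey, \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations 15 (1990), 245--272.

\bibitem[Do]{Do} H.~Donnelly, \emph{Spectrum and the fixed point sets of isometries.~I}, Math. Ann. 224 (1976), 161--170.

\bibitem[DGGW]{DGGW} E.~B. Dryden, C.~S. Gordon, S.~J. Greenwald, D.~L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. 56 (2008), 205--238.

\bibitem[Hs]{Hs} E.~P. Hsu, \emph{On the principle of not feeling the boundary for diffusion processes}, J. London Math. Soc. (2) 51 (1995), 373--382.

\bibitem[Ka]{Ka} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), no.~4, part~II, 1--23.

\bibitem[Ko]{Ko} T.~Kotake, \emph{The fixed point theorem of Atiyah--Bott via parabolic operators}, Comm. Pure Appl. Math. 22 (1969), 789--806.

\bibitem[MS]{MS} H.~P. McKean, I.~M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geometry 1 (1967), 43--69.

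\bibitem[MP]{MP} S.~Minakshisundaram, \AA.~Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. 1 (1949), 242--256.

\bibitem[Po]{Po} I.~Polterovich, \emph{A commutator method for computation of heat invariants}, arXiv:math/9805047.

\bibitem[Sc1]{Sc1} D.~Schueth, \emph{On the corner contributions to the heat coefficients of geodesic polygons}, Ann. Inst. Fourier 69 (2019), 2827--2855; arXiv:1812.06119.

\bibitem[Sc2]{Sc2} D.~Schueth, \emph{Heat coefficients of surfaces with curved conical singularities}, arXiv:2511.22255.

\bibitem[Uc]{Uc} E.~U\c car, \emph{Spectral invariants for polygons and orbisurfaces}, dissertation, Humboldt-Universit\"at zu Berlin, 2017; arXiv:1711.03405.

\bibitem[Wa]{Wa} S.~Watson, \emph{The trace function expansion for spherical polygons}, New Zealand J. Math. 34 (2005), 81--95.

\end{thebibliography}

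\end{document}
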